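\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Ln}{\mathsf{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bad}{bad}
\newcommand{\defit}[1]{{\textsf{#1}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
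\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{examples}[lemma]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\setlist[enumerate,1]{itemsep=0.05cm, label=\textup{(}\arabic*\textup{)}}

\title{On Sets of Lengths of Arbitrary Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study sets of lengths in cluster algebras and upper cluster algebras, with no hypothesis on the seed and without assuming the Krull property. We show that every upper cluster algebra is either factorial or has every finite non-empty subset of $\ZZ_{\ge2}$ as a set of lengths. Over a field of characteristic zero, every cluster algebra either realizes all these sets or has a finite set of distances, and we characterize the second case in ring-theoretic terms. For noetherian cluster algebras the second case means factoriality. In general it does not: a cluster algebra of rank two with one non-invertible frozen variable is half-factorial but not factorial. The main tool is an analogue, for extensions of domains, of Kainrath's theorem on Krull monoids.
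\end{abstract}

\section*{Introduction}

The cluster algebra $\A$ of a seed, introduced by Fomin and Zelevinsky \cite{FZ02}, is generated by elements that are produced recursively by mutation. The upper cluster algebra $\UU\supseteq\A$ of \cite{BFZ05} is an intersection of Laurent polynomial rings. Neither ring has to be noetherian, and for most seeds no presentation of either is known. It is therefore natural to ask what can be said about their factorizations in general.

The basic invariants of non-unique factorization are the sets of lengths. The set of lengths of an element records how many atoms occur in its various factorizations. Let us call a domain \emph{length-full} if every finite non-empty subset of $\ZZ_{\ge2}$ is the set of lengths of some element. This is the opposite extreme to unique factorization.

Factoriality of cluster algebras was first investigated by Geiss, Leclerc, and Schr\"oer \cite{GLS13}, and the factorial upper cluster algebras of full rank were characterized by Cao, Keller, and Qin \cite{CKQ22}. Garcia Elsener, Lampe, and Smertnig \cite{GELS19} proved that a cluster algebra that is a Krull domain is either factorial or length-full, and Pompili \cite{Pom23} proved the same for upper cluster algebras that are Krull domains. Both proofs show that the class group is free with a prime divisor in every class, and then apply a theorem of Kainrath \cite{K99}. The recent algorithms of Pompili and Smertnig \cite{PS26} also concern Krull domains.

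This method stops where the Krull property does, and it already fails for the Markov cluster algebra \cite[Section 6]{GELS19}. Whether upper cluster algebras are always Krull domains was left open in \cite{Pom23}. That paper also raised the question of which factorization properties hold for arbitrary seeds, and proved that each element has only finitely many factorizations. To our knowledge, this is the strongest general statement available so far.

In this paper we remove the Krull hypothesis. We show that \emph{every} upper cluster algebra, over $\ZZ$ or over a field of characteristic zero, is either factorial or length-full (Theorem \ref{thm:upper}). The same theorem shows that $\A$ is length-full unless $\UU$ is factorial and the conductor of $\A$ in $\UU$ is non-zero. For instance, the Markov cluster algebra is length-full, although its upper cluster algebra over $\ZZ$ is factorial.

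Our main result settles the remaining case over fields (Theorem \ref{thm:main}). Every cluster algebra is either length-full, or there is a uniform bound on the gaps in all its sets of lengths. The second alternative holds if and only if $\UU$ is factorial and the extension $\A\subseteq\UU$ is \emph{controlled} by finitely many prime ideals of $\A$ (Definition \ref{def:controlled}). If $h$ prime ideals suffice, then all gaps are at most $4h$. The result applies equally to every ring between $\A$ and $\UU$. It implies that a noetherian cluster algebra is either factorial or length-full, and that a cluster algebra that is not integrally closed is length-full.

In general, bounded gaps do not force factoriality. We exhibit a half-factorial cluster algebra that is not factorial and, for every $h\ge2$, a cluster algebra whose largest gap lies between $h-1$ and $4h$ (Examples \ref{ex}). Such behaviour is impossible for cluster algebras that are Krull domains. These examples have non-invertible frozen variables. We do not know whether examples exist in which all frozen variables are invertible, and we do not prove Theorem \ref{thm:main} over $\ZZ$.

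No class group is available in this generality. We embed the algebra in a factorial domain $D$ with the same units, and translate its arithmetic into the question of which subproducts of a sequence in $D$ lie in the algebra. For any extension of domains of finite Krull dimension containing $\QQ$, we then prove that either every finite set of lengths arises in this way or the gaps are bounded (Theorem \ref{thm:extension}). Kainrath's theorem is one of three sources of sets of lengths in the proof. The other two come from a knapsack problem.

Some of the ideas have earlier sources. Studying a non-Krull monoid inside a factorial one is the point of view of the theory of C-monoids \cite{GH06}. Replacing prescribed elements by congruent irreducible ones was used by Frisch \cite{Fri13} for integer-valued polynomials. The half-factorial example is a pullback similar to those in \cite{AAZ91}.

The paper is organized as follows. Section \ref{sec1} fixes the notation and introduces the sets of lengths of an extension. In Section \ref{sec2} we construct the factorial overring $D$. In Section \ref{sec3} we give three ways of realizing sets of lengths, prove the dichotomy for upper cluster algebras, and characterize half-factoriality. Section \ref{sec4} contains the theorem on extensions, the main result, and the examples.

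\subsection*{Notations and assumptions}
The base ring $K$ is $\ZZ$ or a field of characteristic zero. Cluster algebras are skew-symmetrizable of geometric type, and an arbitrary subset of the frozen variables is inverted. As in \cite{Pom23}, if $K$ is a field we assume that the exchange matrix has no zero column. (The variable of such a column is a unit and can be frozen.) For a domain $R$ we write $R^\times$ for its group of units and $R^\bullet=R\setminus\{0\}$. We put $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$, and $[1,s]=\{1,\dots,s\}$.

\section{Preliminaries}\label{sec1}

\subsection{Seeds and cluster algebras}
Fix a seed with exchangeable variables $\x=(x_1,\dots,x_n)$, frozen variables $x_{n+1},\dots,x_N$, and $N\times n$ exchange matrix $B=(b_{ij})$. Mutation in direction $k\in[1,n]$ replaces $x_k$ by $x_k'=f_k/x_k$, where
\[
f_k=\prod_{b_{ik}>0}x_i^{b_{ik}}+\prod_{b_{ik}<0}x_i^{-b_{ik}},
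\]
and changes $B$ by the usual rule \cite{FZ02}. We write $\z\sim\x$ if the cluster $\z=(z_1,\dots,z_n)$ is obtained from $\x$ by a sequence of mutations.

Fix a set $\inv\subseteq[n+1,N]$ of invertible frozen indices, and put
\[
I=[1,N]\setminus\inv,\qquad x=\prod_{i\in I}x_i,\qquad \LL=K[x_1^{\pm1},\dots,x_N^{\pm1}].
\]
Let $K'=K[x_{n+1},\dots,x_N][\,x_j^{-1}\mid j\in\inv\,]$.

\begin{definition}[Cluster algebras]
The \defit{cluster algebra} $\A$ is the $K'$-algebra generated by the entries of all clusters $\z\sim\x$. The \defit{upper cluster algebra} is
\[
\UU=\bigcap_{\z\sim\x}K'[z_1^{\pm1},\dots,z_n^{\pm1}].
\]
An \defit{intermediate algebra} is a ring $R$ with $\A\subseteq R\subseteq\UU$.
\end{definition}

The inclusion $\A\subseteq\UU$ is the Laurent phenomenon \cite[Theorem 3.1]{FZ02}, in the form \cite[Proposition 11.2]{FZ03} if some frozen variables are not inverted. It gives $R[x^{-1}]=\LL$ for every intermediate algebra $R$. Being an intersection of factorial domains, $\UU$ is completely integrally closed.

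If $N=1$, then $\A=\UU$ is one of the factorial rings $K[x_1]$, $K[x_1^{\pm1}]$, $\ZZ[x_1,2/x_1]$, and all our statements are trivial. So we assume $N\ge2$.

\subsection{Factorization theory}
We follow \cite{GH06}. Let $R$ be an atomic domain. The \defit{set of lengths} $\Ln(a)$ of a non-unit $a\in R^\bullet$ consists of all $k$ such that $a$ is a product of $k$ atoms. A \defit{distance} of a set $L\subseteq\NN$ is a difference of two consecutive elements of $L$. The \defit{set of distances} $\Delta(R)$ consists of the distances of all the sets $\Ln(a)$. The domain is \defit{half-factorial} if $\Delta(R)=\emptyset$. We call it \defit{length-full} if every finite non-empty subset of $\ZZ_{\ge2}$ equals $\Ln(a)$ for some $a$. In that case $\Delta(R)=\NN$.

We use Kainrath's theorem in the following form.

\begin{theorem}[{\cite[Theorem 1]{K99}}]\label{thm:kainrath}
Let $G$ be an infinite abelian group and let $L\subseteq\ZZ_{\ge2}$ be finite and non-empty. Then there is a zero-sum sequence over $G$ such that $L$ is the set of all $k$ for which the sequence can be partitioned into $k$ minimal zero-sum sequences.
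\end{theorem}

\subsection{Sets of lengths of an extension}
Let $R\subseteq D$ be domains. For $w\in D$ we put
\[
\cc(w)=\{\,u\in R\mid uw\in R\,\}.
\]
This is an ideal of $R$. For a prime ideal $\p$ of $R$, we write $D_\p$ for the localization of $D$ at $R\setminus\p$. Thus $w\notin R_\p$ if and only if $\cc(w)\subseteq\p$.

\begin{definition}[Admissible sequences]
A non-empty sequence $\rr=(r_1,\dots,r_s)$ in $D^\bullet$ is \defit{admissible} if $r_1\cdots r_s\in R$. For $J\subseteq[1,s]$ put $r_J=\prod_{c\in J}r_c$. The set $J$ is \defit{good} if $r_J\in R$. A non-empty good set is \defit{indecomposable} if it is not a disjoint union of two non-empty good sets.

Let $\Ln(\rr)$ be the set of all $k$ such that $[1,s]$ has a partition into $k$ indecomposable good sets. The extension $R\subseteq D$ is \defit{length-full} if every finite non-empty subset of $\ZZ_{\ge2}$ equals $\Ln(\rr)$ for some admissible $\rr$.
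\end{definition}

The empty set is good, and disjoint unions of good sets are good. The set $\Ln(\rr)$ depends only on the family of good sets.

\begin{lemma}\label{lemma:primes}
Suppose that $D$ is factorial and $D^\times=R^\times$. If $\rr$ is an admissible sequence of prime elements of $D$, then $\Ln(r_1\cdots r_s)=\Ln(\rr)$. In particular, $R$ is atomic, and each of its sets of lengths has the form $\Ln(\rr)$.
\end{lemma}
\begin{proof}
Let $J$ be good. Since $D$ is factorial and has the same units as $R$, every factorization of $r_J$ into non-units of $R$ comes, up to units, from a partition of $J$ into non-empty good sets. Conversely, every such partition gives a factorization into non-units. Hence $r_J$ is an atom of $R$ if and only if $J$ is indecomposable, and the claim follows.
\end{proof}

\begin{lemma}\label{lemma:local}
If $R_\p\subseteq D_\p$ is length-full for some prime ideal $\p$ of $R$, then so is $R\subseteq D$.
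\end{lemma}
\begin{proof}
Let $\rr$ be admissible for $R_\p\subseteq D_\p$. Choose $u\in R\setminus\p$ such that $ur_c\in D$ for all $c$ and $ur_J\in R$ for all good $J$. Then $(ur_1,\dots,ur_s)$ has the same good sets for $R\subseteq D$ as $\rr$ has for $R_\p\subseteq D_\p$.
\end{proof}

\section{A factorial overring}\label{sec2}

In this section we embed all intermediate algebras in one factorial domain $D$, and show that the sets of lengths of $R$ are exactly those of the extension $R\subseteq D$. We start by choosing one valuation for each non-invertible initial variable. For exchangeable variables these are the valuations used in \cite{GELS19,Pom23}.

\begin{lemma}\label{lemma:valuations}
For every $k\in I$ there are a discrete valuation $v_k$ on the quotient field of $\LL$ and an element $d_k\in\A$ with the following properties.
\begin{enumerate}
\item $v_k$ is non-negative on $\UU$, $v_k(x_k)=1$, and $v_k(x_i)=0$ for $i\ne k$.
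\item $v_k(d_k)=0$, and $x_i$ divides $d_k$ in $\A$ for all $i\in I\setminus\{k\}$.
\item Every $u\in\LL$ with $v_k(u)\ge0$ lies in $\A[d_k^{-1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $k$ is frozen, take the $x_k$-adic valuation of $K[x_1,\dots,x_N]$ and $d_k=x/x_k$.

Let $k\in[1,n]$, and let $\LL_k\supseteq\UU$ be the Laurent polynomial ring over $K$ in $x_k'$ and the $x_i$ with $i\ne k$. The polynomial $f_k$ is not divisible by any variable, and it is a squarefree non-unit of $\LL_k$. Indeed, either $K=\ZZ$ and $f_k=2$, or $f_k$ is a monomial times $1+M$ for a Laurent monomial $M\neq1$. In the second case $f_k$ is primitive, and a suitable partial derivative of $1+M$ is a non-zero integer times a monomial.

Write $f_k=g_kh_k$ in $K[x_i\mid i\ne k]$ with $g_k$ irreducible. Let $v_k$ be the $g_k$-adic valuation of $\LL_k$, and put $d_k=x_k'h_k\,x/x_k$. Then (1) and (2) follow from $x_k=f_k/x_k'$. For (3), note that $\LL\subseteq\LL_k[f_k^{-1}]$. Since $\LL_k$ is factorial, an element $u\in\LL$ with $v_k(u)\ge0$ lies in $\LL_k[h_k^{-1}]\subseteq\A[d_k^{-1}]$.
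\end{proof}

Fix such valuations and put
\[
D=\{\,u\in\LL\mid v_k(u)\ge0\text{ for all }k\in I\,\}.
\]
Then $\UU\subseteq D$.

\begin{proposition}\label{prop:D}
The domain $D$ is factorial, and $D^\times=R^\times$ for every intermediate algebra $R$. A prime element $p$ of $\LL$ with $v_k(p)=0$ for all $k\in I$ is a prime element of $D$.
\end{proposition}
\begin{proof}
Let $E\subseteq\A^\times$ be the group generated by $K^\times$ and the $x_j$ with $j\in\inv$. After multiplication by a Laurent monomial, a prime element of $\LL$ has value $0$ at every $v_k$. Choose a set $\Pi$ of such representatives for the prime elements of $\LL$. Every $u\in\LL^\bullet$ is uniquely a finite product
\[
u=\varepsilon\prod_{k\in I}x_k^{a_k}\prod_{p\in\Pi}p^{e_p},\qquad \varepsilon\in E,\ a_k\in\ZZ,\ e_p\in\NN_0,
\]
and $v_k(u)=a_k$. Hence $D^\bullet$ is the direct product of $E$ and the free abelian monoid on $\{x_k\mid k\in I\}\cup\Pi$.
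\end{proof}

By Lemma \ref{lemma:primes}, every set of lengths of $R$ is a set of lengths of the extension $R\subseteq D$. The converse takes the place of the fact that, in the Krull case, every class contains a prime divisor.

\begin{proposition}\label{prop:transfer}
Let $R$ be an intermediate algebra and let $\rr$ be admissible for $R\subseteq D$. Then there is a sequence of prime elements of $D$ with the same good sets as $\rr$. Consequently, $\Ln(\rr)$ is the set of lengths of an element of $R$.
\end{proposition}
\begin{proof}
Let $\cc=\bigcap_{J\subseteq[1,s]}\cc(r_J)$. Suppose that $p_c=r_c+u_c$ with $u_c\in\cc$ for all $c$. Then
\[
p_J-r_J=\sum_{\emptyset\ne T\subseteq J}u_T\,r_{J\setminus T}\in R
\]
for all $J$, so the two sequences have the same good sets. It therefore suffices to show that $r+\cc$ contains a prime element of $D$, for every $r\in D^\bullet$.

By Lemma \ref{lemma:valuations}(3) and $R[x^{-1}]=\LL$, there is $e\in\NN$ such that $\cc$ contains $(x_1\cdots x_N)^e$ and all $d_k^e$. Put
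\[
r'=r+\sum_{k\in I,\ v_k(r)>0}d_k^e .
\]
By Lemma \ref{lemma:valuations}(2), we have $r'\neq0$ and $v_k(r')=0$ for all $k\in I$. Write $r'=\sum_{j=j_0}^{j_1}a_jx_1^j$ with $a_j\in C=K[x_2^{\pm1},\dots,x_N^{\pm1}]$ and $a_{j_0}\ne0$. Fix $M>\max\{e,j_1\}$, and for $M'\in\NN$ put
\[
p=r'+a_Mx_1^M,\qquad a_M=(x_2\cdots x_N)^Mx_2^{M'}.
\]
Then $p\in r+\cc$ and $v_k(p)=0$ for all $k\in I$.

Let $\delta$ denote the degree in $x_2$, so that $-\delta$ is a discrete valuation on the quotient field of $C$. For large $M'$, the Newton polygon of $x_1^{-j_0}p\in C[x_1]$ with respect to $-\delta$ is a single segment, of width $M-j_0$ and height $\delta(a_M)-\delta(a_{j_0})$. Choose $M'$ so that these two integers are also coprime. By Dumas's criterion \cite{Dum06}, the polynomial $x_1^{-j_0}p$ is irreducible over the quotient field of $C$. Its leading coefficient is a unit of $C$ and its constant term is non-zero. Hence $p$ is a prime element of $\LL$, and by Proposition \ref{prop:D} also of $D$.

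The last assertion now follows from Lemma \ref{lemma:primes}.
\end{proof}

\section{Sets of lengths in upper cluster algebras}\label{sec3}

We first give sufficient conditions for an arbitrary extension to be length-full. The combinatorial input is that the maximal packings of a knapsack can have any prescribed sizes. For real numbers $\alpha_1,\dots,\alpha_s$ and $X\subseteq[1,s]$, write $\alpha(X)=\sum_{c\in X}\alpha_c$.

\begin{lemma}\label{lemma:knapsack}
Let $T\subseteq\NN$ be finite and non-empty. There are positive real numbers $\alpha_1,\dots,\alpha_s$ such that $\alpha(X)\ne1$ for all $X\subseteq[1,s]$, and $T$ is the set of cardinalities of the inclusion-maximal sets $X$ with $\alpha(X)<1$.
\end{lemma}
\begin{proof}
We use induction on $\max T+|T|$. For $T=\{1\}$ take $s=1$ and $\alpha_1=1/2$.

If $1\notin T$, take weights for $\{\,t-1\mid t\in T\,\}$. Add a positive weight smaller than $1-\alpha(X)$ for every $X$ with $\alpha(X)<1$. The new maximal sets are the old ones with the new index added.

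If $1\in T\ne\{1\}$, take weights for $T\setminus\{1\}$. Add the weight $1-\varepsilon$, where $0<\varepsilon<1$ is smaller than all old weights. The new maximal sets are the old ones and the singleton of the new index.

In both cases no subset has weight exactly $1$.
\end{proof}

\begin{proposition}\label{prop:criteria}
Let $L\subseteq\ZZ_{\ge2}$ be finite and non-empty. There is $e_L\in\NN$ such that every extension of domains $R\subseteq D$ satisfying one of the following conditions has an admissible sequence $\rr$ with $\Ln(\rr)=L$.
\begin{enumerate}
\item There are $p\in R^\bullet$, $q\in D$, and $a\ge e_L$ with $p^aq\in R$ and $p^{a-1}q\notin R$.
\item There are $k\ge e_L$, $b_1,\dots,b_k\in R^\bullet$, and $q\in D$ such that, for $m_1,\dots,m_k\in\NN_0$, we have $b_1^{m_1}\cdots b_k^{m_k}q\in R$ if and only if all $m_i$ are positive.
\item $D^\times\cap R=R^\times$, and the group $D^\times/R^\times$ is infinite.
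\end{enumerate}
\end{proposition}
\begin{proof}
Under (3), a product of units of $D$ lies in $R$ if and only if its class in $D^\times/R^\times$ is trivial. So the claim is Theorem \ref{thm:kainrath}. If $L=\{l\}$, the sequence consisting of $l$ ones works for any extension. We may therefore assume that $|L|\ge2$ and that (1) or (2) holds.

Take weights $\alpha_1,\dots,\alpha_s$ as in Lemma \ref{lemma:knapsack} for $T=\{\,l-1\mid l\in L\,\}$. Since $|T|\ge2$, the number $\theta=\alpha([1,s])-1$ is positive. No subset has weight $\theta$. Let
\[
\WW=\{\,J\subseteq[1,s]\mid\alpha(J)>\theta\,\}.
\]
This family is closed under taking supersets, contains $[1,s]$, and does not contain $\emptyset$. Its minimal members are the complements of the maximal sets of weight less than $1$.

Suppose that we have found $p_1,\dots,p_s\in R^\bullet$ such that
\begin{equation}\label{eq:game}
p_Jq\in R\iff J\in\WW .
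\end{equation}
Consider $\rr=(p_1,\dots,p_s,q)$. Its indecomposable good sets are the singletons $\{c\}$ with $c\le s$, and the sets $J\cup\{s+1\}$ with $J$ minimal in $\WW$. Hence
\[
\Ln(\rr)=\{\,1+s-|J|\mid J\text{ minimal in }\WW\,\}=L .
\]
It remains to arrange \eqref{eq:game}.

Under (1), we have $p^jq\in R$ if and only if $j\ge a$. Put $n_c=\lceil a\alpha_c/\theta\rceil$ and $p_c=p^{n_c}$. As $a$ grows, $\frac1a\sum_{c\in J}n_c$ tends to $\alpha(J)/\theta\ne1$. So \eqref{eq:game} holds once $a$ exceeds a bound that depends only on the weights.

Under (2), suppose that $k\ge2^s$. List the subsets of $[1,s]$ that are not in $\WW$ as $X_1,\dots,X_k$, with repetitions if necessary. Let $p_c$ be the product of the $b_i$ with $c\notin X_i$. Every $b_i$ occurs in $p_J$ if and only if $J$ is contained in no $X_i$, that is, if and only if $J\in\WW$.
\end{proof}

\begin{corollary}\label{cor:exponent}
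If $R\subseteq D$ is not length-full, there is $e\in\NN$ with the following property: whenever $p\in R$, $q\in D$, and $p^aq\in R$ for some $a\in\NN$, then $p^eq\in R$.
\end{corollary}
\begin{proof}
Take $e=e_L$ for a set $L$ that is not realized, and apply Proposition \ref{prop:criteria}(1) to the least exponent $a$.
\end{proof}

We now return to cluster algebras and to the domain $D$ of Section \ref{sec2}.

\begin{theorem}\label{thm:upper}
Let $R$ be an intermediate algebra that is not length-full. Then $\UU=D$ is factorial, $x^e\UU\subseteq R$ for some $e\in\NN$, and $\UU$ is the complete integral closure of $R$.

In particular, every upper cluster algebra is either factorial or length-full.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:transfer}, the extension $R\subseteq D$ is not length-full. Since $D\subseteq R[x^{-1}]$, Corollary \ref{cor:exponent} gives $e$ with $x^eD\subseteq R$. So $x^eq^j\in R$ for all $q\in D$ and $j\in\NN$, and every element of $D$ is almost integral over $R$. As $\UU$ is completely integrally closed and $R\subseteq\UU\subseteq D$, we obtain $\UU=D$, and this ring is the complete integral closure of $R$. It is factorial by Proposition \ref{prop:D}. The last assertion is the case $R=\UU$.
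\end{proof}

The same tools describe the half-factorial case.

\begin{proposition}\label{prop:hf}
An intermediate algebra $R$ is half-factorial if and only if $\UU$ is factorial, $\UU\setminus R$ is closed under multiplication, and $\cc(w)$ is a prime ideal of $R$ for every $w\in\UU\setminus R$.
\end{proposition}
\begin{proof}
Let $R$ be half-factorial. Then $\UU=D$ is factorial by Theorem \ref{thm:upper}, and every $\Ln(\rr)$ is a singleton by Proposition \ref{prop:transfer}. Let $w,w'\in\UU\setminus R$, and choose $u\in R^\bullet$ with $uw,uw'\in R$. If $ww'\in R$, then the factorizations
\[
(uw)(uw')=(ww')\cdot u\cdot u
\]
show that $\{2,3\}\subseteq\Ln(w,w',u,u)$, a contradiction. If $p,p'\in R\setminus\cc(w)$ and $pp'\in\cc(w)$, then
\[
(pp'w)\cdot u=(uw)\cdot p\cdot p'
\]
shows that $\{2,3\}\subseteq\Ln(p,p',u,w)$, again a contradiction.

Conversely, assume the three conditions. Let $\rr$ be admissible for $R\subseteq\UU$, let $J$ be an indecomposable good set, and put $J_0=\{\,c\in J\mid r_c\in R\,\}$. We claim that $|J_0|=1$. This is clear if $J=J_0$. Otherwise $w=r_{J\setminus J_0}$ is not in $R$, and $r_{J_0}$ lies in the prime ideal $\cc(w)$. So $r_cw\in R$ for some $c\in J_0$, and indecomposability gives $J_0=\{c\}$. Hence the only element of $\Ln(\rr)$ is the number of terms of $\rr$ that lie in $R$. Now apply Lemma \ref{lemma:primes}.
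\end{proof}

\section{Sets of lengths in cluster algebras}\label{sec4}

Theorem \ref{thm:upper} leaves open the case in which $\UU$ is factorial and $R\ne\UU$ has non-zero conductor. We deal with it through a general result on extensions of domains.

\begin{definition}[Controlled extensions]\label{def:controlled}
Let $R\subseteq D$ be domains. A set $\PP$ of prime ideals of $R$ \defit{controls} the extension if
\begin{enumerate}
\item for every $w\in D\setminus R$, the ideal $\cc(w)$ is an intersection of members of $\PP$, and
\item $D_\p^\times=R_\p^\times$ for every $\p\in\PP$.
\end{enumerate}
\end{definition}

The empty set controls the extension if and only if $R=D$.

\begin{proposition}\label{prop:structure}
Let $R\subseteq D$ be domains with $\QQ\subseteq R$, and suppose that $R$ has finite Krull dimension. If the extension is not length-full, then $R$ is integrally closed in $D$, and the extension is controlled by a finite set of prime ideals.
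\end{proposition}
\begin{proof}
Let $\p$ be any prime ideal of $R$. By Lemma \ref{lemma:local}, the extension $R_\p\subseteq D_\p$ is not length-full.

\emph{Step 1: $D_\p^\times\cap R_\p=R_\p^\times$, and $G=D_\p^\times/R_\p^\times$ is finite.} Suppose that $p\in R_\p$ is invertible in $D_\p$ but not in $R_\p$. Then $p$ and $q=p^{-a}$ satisfy Proposition \ref{prop:criteria}(1) for every $a$, which is impossible. The finiteness of $G$ now follows from Proposition \ref{prop:criteria}(3).

\emph{Step 2: $R_\p$ is integrally closed in $D_\p$, and $G$ is trivial.} Suppose that $u\in D_\p\setminus R_\p$ is a root of a monic polynomial $f\in R_\p[X]$. For all but finitely many $c\in\QQ$, the value $f(-c)$ is a unit of $R_\p$. Since $u+c$ divides $f(-c)$ in $R_\p[u]$, we have $u+c\in D_\p^\times$ for these $c$. As $G$ is finite, there are rational numbers $c\ne c'$ and $\rho\in R_\p^\times$ with $u+c=\rho(u+c')$, that is,
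\[
(1-\rho)u=\rho c'-c .
\]
Since $u\notin R_\p$, the element $1-\rho$ lies in $\p R_\p$. Then $\rho c'-c\equiv c'-c$ modulo $\p R_\p$, so the right side is a unit. Thus $1-\rho\in D_\p^\times$, contradicting Step 1.

Every unit of $D_\p$ has a positive power in $R_\p$, because $G$ is finite. It is therefore integral over $R_\p$, so it lies in $R_\p$, and hence in $R_\p^\times$. As $\p$ was arbitrary, we also conclude that $R$ is integrally closed in $D$.

\emph{Step 3: every $\cc(w)$ is a radical ideal.} Let $e$ be as in Corollary \ref{cor:exponent}. Suppose that $p\in R$ and $p^aw\in R$. Then $p^{ae}w^e\in R$, and the corollary with $q=w^e$ gives $(pw)^e\in R$. So $pw\in R$ by Step 2.

Let $\PP$ be the set of prime ideals that are minimal over $\cc(w)$ for some $w\in D\setminus R$. By Steps 2 and 3, it controls the extension.

\emph{Step 4: $\PP$ is finite.} Suppose not. Chains in $\PP$ have bounded length, so for every $k\ge2$ there are pairwise incomparable $\p_1,\dots,\p_k\in\PP$. By prime avoidance, choose $b_i\in\p_i\setminus\bigcup_{j\ne i}\p_j$. Let $\p_i$ be minimal over $\cc(w_i)$. By Step 3 we have $\cc(w_i)R_{\p_i}=\p_iR_{\p_i}$, so $u_ib_iw_i\in R$ for some $u_i\in R\setminus\p_i$. Put
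\[
q_i=u_iw_i,\qquad q=q_1+\dots+q_k .
\]
Then $b_iq_i\in R$ and $q_i\notin R_{\p_i}$. For $j\ne i$ we have $q_j\in R_{\p_i}$, because $b_j\notin\p_i$. Hence $q\notin R_{\p_i}$ for all $i$.

If all $m_i$ are positive, then $b_1^{m_1}\cdots b_k^{m_k}q\in R$. If $m_i=0$ for some $i$, then $b_1^{m_1}\cdots b_k^{m_k}$ is a unit of $R_{\p_i}$, so its product with $q$ is not in $R$. Thus Proposition \ref{prop:criteria}(2) applies for every $k\ge2$, and the extension is length-full. This is a contradiction.
\end{proof}

The converse holds in a quantitative form.

\begin{proposition}\label{prop:gaps}
Let $R\subseteq D$ be domains, and suppose that the extension is controlled by a finite set $\PP$ with $|\PP|=h$. Then for every admissible sequence $\rr$, all distances of $\Ln(\rr)$ are at most $4h$.
\end{proposition}
\begin{proof}
If $h=0$, then $R=D$ and every $\Ln(\rr)$ is a singleton. Let $h\ge1$ and $\rr=(r_1,\dots,r_s)$. For $T\subseteq[1,s]$ put
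\[
\supp(T)=\{\,\p\in\PP\mid r_T\notin D_\p^\times\,\},\qquad \bad(T)=\{\,\p\in\PP\mid r_T\notin R_\p\,\}.
\]
Clearly $\supp(T\cup T')=\supp(T)\cup\supp(T')$. Since $D_\p^\times=R_\p^\times$ for $\p\in\PP$, we have $\bad(T)\subseteq\supp(T)$, and $\supp(J)=\{\,\p\in\PP\mid r_J\in\p\,\}$ for good $J$. Moreover, $\cc(r_T)$ is the intersection of the members of $\bad(T)$. Therefore, if $J$ is good and $T$ is disjoint from $J$, then
\begin{equation}\label{eq:absorb}
J\cup T\text{ is good}\iff\bad(T)\subseteq\supp(J).
\end{equation}

For a good set $X$, let $\mu(X)$ be the largest number of blocks in a partition of $X$ into non-empty good sets, with $\mu(\emptyset)=0$. The blocks of a partition that attains $\mu(X)$ are indecomposable. We claim that
\begin{equation}\label{eq:omega}
\mu(X)\ge t-h\quad\text{if $X$ is good and contains $t$ disjoint non-empty good sets.}
\end{equation}
Indeed, let $T$ be the complement in $X$ of these $t$ sets. By \eqref{eq:absorb}, their supports cover $\bad(T)$. At most $h$ of them already do so, and the union of these with $T$ is good. The other sets give at least $t-h$ further blocks.

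\emph{Step 1. Let $B_1,B_2$ be complementary good subsets of $[1,s]$, and let $l$ be an integer with $\mu(B_1)+\mu(B_2)\le l<\max\Ln(\rr)$. Then $\Ln(\rr)$ has an element $l'$ with $l<l'\le l+4h$.}

Consider pairs $(X_1,X_2)$ of complementary, possibly empty, good subsets of $[1,s]$. The \emph{value} $\mu(X_1)+\mu(X_2)$ of such a pair lies in $\Ln(\rr)$. The pair $([1,s],\emptyset)$ has value greater than $l$. Among all pairs of value greater than $l$, choose one with
\[
|\supp(X_1)|+|\supp(X_2)|\quad\text{maximal},
\]
and, subject to this, with
\[
|X_1\setminus B_1|+|X_2\setminus B_2|\quad\text{minimal}.
\]
Let $l'$ be its value, and suppose that $l'>l+4h$. By symmetry we may assume that $t=\mu(X_1)>\mu(B_1)+2h$.

Partition $X_1$ into $t$ non-empty good sets. By \eqref{eq:omega}, at most $\mu(B_1)+h$ of these blocks are contained in $B_1$. Mark at most $h$ blocks whose supports cover $\supp(X_1)$. Then there is an unmarked block $J$ that is not contained in $B_1$, and $\supp(X_1\setminus J)=\supp(X_1)$. The pair $(X_1\setminus J,X_2\cup J)$ has value at least $l'$. By maximality, $\supp(J)\subseteq\supp(X_2)$.

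Put $T=J\cap B_2\ne\emptyset$. By \eqref{eq:absorb}, both
\[
X_1\setminus T=(X_1\setminus J)\cup(J\setminus T)\qquad\text{and}\qquad X_2\cup T
\]
are good, and they have the same supports as $X_1$ and $X_2$. By \eqref{eq:omega}, the value of this pair is at least
\[
(t-1-h)+(\mu(X_2)-h)=l'-2h-1>l .
\]
This contradicts the minimality of $|X_1\setminus B_1|+|X_2\setminus B_2|$.

\emph{Step 2. If $l\in\Ln(\rr)$ is not the maximum, then $\Ln(\rr)$ has an element $l'$ with $l<l'\le l+4h$.}

We use induction on $l$, for all admissible sequences at once. If $1\in\Ln(\rr)$, then $\Ln(\rr)=\{1\}$, so we may assume $l\ge2$. Take a partition of $[1,s]$ into $l$ indecomposable good sets. Let $B_1$ be one block and $B_2$ its complement, so that $\mu(B_1)=1$ and $\mu(B_2)\ge l-1$. If $\mu(B_2)=l-1$, apply Step 1. Otherwise, apply the induction hypothesis to the subsequence indexed by $B_2$ and the length $l-1$, and add the block $B_1$.
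\end{proof}

Since the set $\{2,k\}$ has the distance $k-2$, the two propositions combine to give the following.

\begin{theorem}\label{thm:extension}
Let $R\subseteq D$ be domains with $\QQ\subseteq R$, and suppose that $R$ has finite Krull dimension. The following are equivalent:
\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
\item the extension is not length-full;
\item the distances of the sets $\Ln(\rr)$, for admissible $\rr$, are bounded;
\item the extension is controlled by a finite set of prime ideals.
\end{enumerate}
\end{theorem}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $K$ be a field of characteristic zero. Let $\A$ and $\UU$ be the cluster algebra and the upper cluster algebra of an arbitrary seed, and let $R$ be a ring with $\A\subseteq R\subseteq\UU$. The following are equivalent:
\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
\item some finite non-empty subset of $\ZZ_{\ge2}$ is not a set of lengths of $R$;
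\item the set of distances $\Delta(R)$ is finite;
\item $\UU$ is factorial, and $R\subseteq\UU$ is controlled by a finite set $\PP$ of prime ideals of $R$.
\end{enumerate}
In this case $R$ is integrally closed, and every element of $\Delta(R)$ is at most $4|\PP|$.
\end{theorem}
\begin{proof}
Assume (a). By Theorem \ref{thm:upper}, the ring $\UU=D$ is factorial. By Proposition \ref{prop:transfer}, the extension $R\subseteq\UU$ is not length-full. The Krull dimension of $R$ is at most its transcendence degree $N$ over $K$. So Proposition \ref{prop:structure} gives (c). It also shows that $R$ is integrally closed in $\UU$, and hence integrally closed.

Assume (c). By Proposition \ref{prop:D} we have $\UU^\times=R^\times$. By Lemma \ref{lemma:primes}, every set of lengths of $R$ has the form $\Ln(\rr)$ for the extension $R\subseteq\UU$. Proposition \ref{prop:gaps} gives the bound on $\Delta(R)$, and hence (b).

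Finally, (b) implies that $\{2,k\}$ is not a set of lengths for large $k$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $K$ be a field of characteristic zero.
\begin{enumerate}
\item If $\A$ is not integrally closed, then $\A$ is length-full.
\item If $\A$ is noetherian or completely integrally closed, then either $\A=\UU$ and this ring is factorial, or $\A$ is length-full.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim is part of Theorem \ref{thm:main}. For the second, suppose that $\A$ is not length-full. Then $\A$ is integrally closed, so it is completely integrally closed under either hypothesis. By Theorem \ref{thm:upper}, it equals the factorial ring $\UU$.
\end{proof}

In particular, suppose that $\UU$ is factorial, as it is for principal coefficients \cite{CKQ22}, and that $\A$ is noetherian. Then $\A=\UU$ holds if and only if some finite non-empty subset of $\ZZ_{\ge2}$ fails to be a set of lengths of $\A$.

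\begin{examples}\label{ex}
None of the following cluster algebras is a Krull domain.
\begin{enumerate}
\item Let $\A$ be the Markov cluster algebra, with $N=n=3$ and exchange relations $x_ix_i'=x_j^2+x_k^2$. It is $\NN_0$-graded, with all cluster variables in degree $1$. The element
\[
M=\frac{x_1^2+x_2^2+x_3^2}{x_1x_2x_3}
\]
lies in $\UU$ and has degree $-1$ (see \cite{BFZ05} and \cite[Section 1]{Pom23}). So $x^eM^{3e+1}\notin\A$ for all $e$. By Theorem \ref{thm:upper}, the Markov cluster algebra is length-full, over $\ZZ$ and over every field of characteristic zero.

\item Consider the seed with exchangeable variables $z_1,z_2$, one non-invertible frozen variable $y$, and exchange matrix
\[
B=\begin{pmatrix}0&2\\-2&0\\1&-1\end{pmatrix}.
\]
Its clusters are the pairs $(z_j,z_{j+1})$ with $j\in\ZZ$, where $z_{j-1}z_{j+1}=z_j^2+y$. Put $t=(z_1^2+z_2^2+y)/(z_1z_2)$. Then, for all $j$,
\[
z_{j-1}+z_{j+1}=tz_j\qquad\text{and}\qquad y=tz_jz_{j+1}-z_j^2-z_{j+1}^2 .
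\]
Thus the polynomial ring $E=K[z_1,z_2,t]$ equals $K[z_j,z_{j+1},t]$, and inverting $z_jz_{j+1}$ gives $K[y,z_j^{\pm1},z_{j+1}^{\pm1}]$. Since $z_1z_2$ and $z_3z_4$ are coprime in $E$, we get $\UU=E$. The $K$-span of the $z_j$ is $K[t]z_1+K[t]z_2$, so
\[
\A=K+(z_1,z_2)\,K[z_1,z_2,t].
\]

Suppose that $K$ is a field. An element $w\in\UU$ lies outside $\A$ if and only if $w(0,0,t)$ is not constant. So $\UU\setminus\A$ is closed under multiplication, and for $w\notin\A$ the ideal $\cc(w)=(z_1,z_2)\UU$ is prime in $\A$. By Proposition \ref{prop:hf}, the cluster algebra $\A$ is half-factorial. It is not factorial, since $z_1\cdot(tz_2)=(tz_1)\cdot z_2$ are two different factorizations into atoms.

\item Let $K$ be a field, let $h\ge2$, and take the disjoint union of $h$ copies of the previous seed. Write $a_i,b_i,t_i$ for the $i$-th copy of $z_1,z_2,t$. As before, $\UU$ is the polynomial ring in these $3h$ elements. Call $w\in\UU$ \emph{$i$-regular} if setting $a_i=b_i=0$ in $w$ gives a polynomial that does not involve $t_i$. The algebra $\A$ is the tensor product of $h$ copies of the previous one, so it consists of the elements that are $i$-regular for all $i$.

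Let $\p_i=(a_i,b_i)\UU\cap\A$. For $w\in\UU$, the ideal $\cc(w)$ is the intersection of those $\p_i$ for which $w$ is not $i$-regular. Suppose that $w,w'\in\UU$ and $ww'\in\A\setminus\p_i$. Then $w$ and $w'$ are $i$-regular, and multiplication by $\prod_{j\ne i}a_j\notin\p_i$ takes both into $\A$. So $\UU_{\p_i}^\times=\A_{\p_i}^\times$. Hence $\{\p_1,\dots,\p_h\}$ controls $\A\subseteq\UU$.

On the other hand,
\[
\Ln(a_1,\dots,a_h,\;a_1\cdots a_h,\;t_1\cdots t_h)=\{2,h+1\}.
\]
Theorems \ref{thm:main} and \ref{thm:upper} and Proposition \ref{prop:transfer} now give
\[
h-1\le\max\Delta(\A)\le4h .
\]
So the bound in Theorem \ref{thm:main} has the right order of magnitude. By Proposition \ref{prop:criteria}(2), applied to $a_1,\dots,a_h$ and $q=t_1\cdots t_h$, each finite non-empty subset of $\ZZ_{\ge2}$ is a set of lengths of $\A$ for all large $h$, although none of these algebras is length-full.
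\end{enumerate}
\end{examples}

\begin{remark}
Over $\ZZ$, the only part of the proof of Theorem \ref{thm:main} that fails is Step 2 of Proposition \ref{prop:structure}, which needs infinitely many distinct residues. Theorem \ref{thm:upper}, Proposition \ref{prop:hf}, and the implication (c)$\,\Rightarrow\,$(b) hold over $\ZZ$ as proved.
\end{remark}

\end{document}
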